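\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Speed of Broadcasting in Random Networks]{The Speed of Broadcasting in Random Networks: The Limit Law at Every Supercritical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{push} protocol, every informed node of a network sends a message to a random neighbor at each stage. Fountoulakis, Huber and Panagiotou showed that on the random graph $G_{n,p}$ with $d=np\gg\ln n$ the broadcast takes $(1+o(1))(\log_2n+\ln n)$ stages, as it does on the complete graph. Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun found the leading term for $d=c\ln n$ with $c>1$.

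We determine the asymptotic distribution of the broadcast time, by a single formula that is valid for all $1+\eps\le d\le n$. Below the connectivity threshold it describes the time needed to inform the giant component. It follows that the broadcast time has asymptotically the same law as on the complete graph if and only if $d\gg\ln^2n$. In the critical window of connectivity the broadcast takes $\ln n\ln\ln n$ stages to first order, with fluctuations of order $\ln n$ whose law we identify. For constant $d>1$ it takes $(1+o(1))\ln^2n/(4\ln\ln n)$ stages, with Gumbel fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

Randomized broadcasting delivers a message to the nodes of a network without any global coordination. It is used, for example, to keep the copies of a replicated database consistent~\cite{Dem}. We ask how its running time depends on the number of links. Our network is the Erd\H{o}s--R\'enyi graph $G_{n,p}$ on the vertex set $\{1,\dots,n\}$, in which edges appear independently with probability $p=p(n)$. We write $d=np$ throughout.

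\subsection*{The Push Model}
At the start only vertex $1$ is informed. In each stage, every informed vertex calls a neighbor, chosen uniformly and independently, and informs it.

On the complete graph $K_n$, Frieze and Grimmett~\cite{FG} proved that $(1+o(1))(\log_2n+\ln n)$ stages are needed with high probability (w.h.p.), that is, with probability $1-o(1)$. Pittel~\cite{Pi} showed that the deviation from $\log_2n+\ln n$ is bounded in probability, and Doerr and K\"unnemann~\cite{DK} obtained sharp tail bounds. Daknama, Panagiotou and Reisser~\cite{DPR} finally identified the asymptotic distribution as a shifted and rounded Gumbel law.

The results for $G_{n,p}$ are much coarser. Feige, Peleg, Raghavan and Upfal~\cite{FPRU} obtained the order $\ln n$ for $d\ge(1+\eps)\ln n$. For $d\ge\alpha\ln n$, where $\alpha\to\infty$ and $\alpha\le\ln^{1/9}n$, Fountoulakis, Huber and Panagiotou~\cite{FHP} proved that the broadcast time is w.h.p.\ within $\alpha^{-1/7}\ln n$ of $\log_2n+\ln n$. For $d=c\ln n$ with fixed $c>1$, Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} showed that it is w.h.p.
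\[
\log_2n+c\ln\Big(\frac c{c-1}\Big)\ln n+o(\ln n).
\]
Just above the connectivity threshold, Doerr, Friedrich and Sauerwald~\cite{DFS} proved a lower bound of order $\ln n\ln\ln n$. Among sparser networks, the leading term is known for random regular graphs~\cite{FP}, and Meier and Peter~\cite{MP} bounded the time needed to inform most vertices of a random multigraph with given degrees.

\subsection*{Our contribution}
Let $T(G)$ be the number of stages until the whole component of vertex~$1$ is informed. If $G$ is connected, this is the usual broadcast time. Let $\C$ be the event that vertex $1$ belongs to the largest component of $G_{n,p}$; it holds w.h.p.\ if $d\to\infty$. All probabilities refer jointly to the graph and to the calls.

Let $d>1$ and let $\xi$ be a Poisson variable with mean $d$. Define $q\in(0,1)$, $\rho\in(1,2)$ and $\sigma$ by
\begin{equation}\label{eq:parameters}
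q=e^{-d(1-q)},\qquad \ex\,\frac{\xi}{(\rho-1)\xi+\rho}=1,\qquad \sigma=\frac{\ln n}{\ln\rho}.
\end{equation}
Here $q$ is the fraction of vertices outside the giant component, and $\rho$ will be the initial growth rate of the informed set. Put
\[
\Phi(r)=\ex\Big(\frac{\xi}{\xi+1}\Big)^r\quad\text{for }r>0,\qquad \Phi(r)=1\quad\text{for }r\le0 .
\]
We also need a bounded correction that does not depend on $d$. Let $f(y)=1-(1-y)e^{-y}$, let $f^{(a)}$ be its $a$th iterate, and set
\[
\psi(x)=\lim_{a\to\infty}f^{(a)}(2^{x-a}),\qquad
\chi(x)=-x+\sum_{s\ge0}\big(1-\psi(s-x)\big)-\sum_{s<0}\psi(s-x),
\]
where $s$ runs over integers. The function $\chi$ is continuous and has period $1$. It is the function called $c$ in~\cite{DPR}, and numerically it is very close to $0.105$. Finally, let $\mu=\sigma+\chi(\sigma)$.

\begin{thm}\label{thm:main}
Fix $\eps>0$ and let $(1+\eps)/n\le p\le1$. Then, uniformly over all integers $t$,
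\[
\prob\big(T(G_{n,p})\le t\mid\C\big)=\exp\Big(-nq\big(e^{d\,\Phi(t-\mu)}-1\big)\Big)+o(1).
\]
\end{thm}

The formula takes different shapes above, at and below the connectivity threshold. Let $Z$ be a standard Gumbel variable, so that $\prob(Z\le z)=\exp(-e^{-z})$.

\begin{thm}\label{thm:explicit}
Let $d\ge1+\eps$ and $T=T(G_{n,p})$.
\begin{enumerate}
\item[(a)] Suppose that $d-\ln n\to\infty$ and put $x=\ln\frac d{d-\ln n}$. Then $\sigma=\log_2n+\frac{\ln n}{d\ln^22}+o(1)$, and uniformly over all integers $t$,
\[
\prob(T\le t)=\prob\Big(\mu+dx+\frac{x^2-x}2+e^xZ\le t\Big)+o(1).
\]
\item[(b)] Suppose that $d-\ln n\to a\in\mathbb R$. Then for every real $z$,
\[
\prob\Big(\frac T{\ln n}-\ln\ln n-\frac1{\ln2}\le z\Big)\to\exp\Big(-e^{-a}\big(e^{e^{-z}}-1\big)\Big).
\]
\item[(c)] Suppose that $\ln n-d\to\infty$. Define $r^*$ by $nqd\,\Phi(r^*)=1$, and let $\beta=-\Phi(r^*)/\Phi'(r^*)$. Conditionally on $\C$, the variable $(T-\sigma-r^*)/\beta$ converges in distribution to $Z$, and $T/r^*\to1$ in probability. Moreover,
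\[
r^*\sim\begin{cases}
\dfrac{\ln^2n}{4\ln(\ln n/d)}&\text{if }d=o(\ln n),\\[3mm]
\ln^2n\cdot\max\limits_{y>0}\,y\big(1-2a+y-y\ln(y/a)\big)&\text{if }d\sim a\ln n,\ 0<a<1.
\end{cases}
\]
\end{enumerate}
\end{thm}

Part (a) contains the first-order results of~\cite{FHP,PPSS}, and for $p=1$ it is the limit law of~\cite{DPR}. It also tells us exactly when the density matters, and it gives the true size of the error term in~\cite{FHP}. We write $O_\prob(1)$ for a quantity that is bounded in probability.

\begin{cor}\label{cor:density}
Let $d-\ln n\to\infty$.
\begin{enumerate}
\item[(a)] The total variation distance between $T(G_{n,p})$ and $T(K_n)$ tends to $0$ if and only if $d/\ln^2n\to\infty$.
\item[(b)] $T(G_{n,p})=\log_2n+\ln n+O_\prob(1)$ if and only if $d=\Omega(\ln^2n)$.
\item[(c)] If $d=\alpha\ln n$ with $\alpha\to\infty$, then $T(G_{n,p})=\log_2n+\ln n+(1+o(1))\frac{\ln n}{2\alpha}+O_\prob(1)$.
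\end{enumerate}
\end{cor}

\subsection*{Proof Ideas \& Techniques}
Most vertices of the giant component are informed near stage $\sigma$. To show this we give suitable weights to the edges that leave the informed set, so that their total weight grows by a factor of $\rho$ per stage on average. This is the reproductive value martingale of branching process theory (see~\cite{Ne}), carried over to the finite graph. For $d\to\infty$ the next few stages follow Pittel's recursion~\cite{Pi}, whose iterates we use as in~\cite{DPR}.

The last stages depend on rare events, and we treat them by exact identities in the spirit of the cavity method. Until a set $S$ receives its first call, the protocol behaves as if $S$ had been deleted. Hence the probability that $S$ is still uninformed is an explicit product, which involves only a \emph{typical} run on the smaller graph. At and above the connectivity threshold this gives all factorial moments of the number of uninformed vertices.

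Below the threshold the broadcast is held up by a vertex that keeps failing to call one particular neighbor. Pendant parts of the graph play a similar role for weighted diameters~\cite{AL}. The main difficulty is to show that chains of several shorter delays are negligible. We do this by a renewal inequality, which is an instance of the ``one big jump'' principle for heavy-tailed sums.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the probabilistic tools and the analytic facts about $\psi$, $\rho$ and $\Phi$. Section~\ref{sec:Gnp} contains the properties of $G_{n,p}$ and the exact identities. The theorems are proved in Section~\ref{sec:broadcast}.

\section{Preliminaries}\label{sec:prelim}

We always assume that $d\ge1+\eps$ and that $n$ is large. The letters $c,C$ denote positive constants that may depend on $\eps$ and may change from line to line. We write $\ex[X;A]$ for $\ex[X\mathbf 1_A]$, and we put
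\[
b(j)=\frac j{j+1},\qquad 0^0=1,\qquad \Delta=10\ln n .
\]
If $d\le\ln n$, then $\prob(\xi>\Delta)\le(e/10)^\Delta\le n^{-13}$, and the same bound holds for $\Bin(n,p)$.

We use the Chernoff bound~\cite{JLR}: a binomial or Poisson variable $X$ satisfies
\[
\prob(|X-\ex X|\ge x)\le2\exp\Big(-\frac{x^2}{2(\ex X+x/3)}\Big).
\]
For sums over the degrees of a random graph we use the following case of Finner's inequality.

\begin{thm}[Finner~\cite{Fi}]
Let $X_1,\dots,X_m\ge0$ be functions of finitely many independent random variables, each of which influences at most two of the $X_i$. Then $\ex\prod_iX_i\le\prod_i(\ex X_i^2)^{1/2}$.
\end{thm}

Let $X=\sum_uX_u$, where $X_u\in[0,1]$ is a function of the degree of $u$ in $G_{m,p}$ and $m\le n$. Apply the theorem to the variables $e^{\theta(X_u-\ex X_u)}$. Hoeffding's lemma and an expansion at $\theta=0$ give, respectively,
\begin{equation}\label{eq:read2}
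\prob(|X-\ex X|\ge x)\le2e^{-x^2/n},\qquad \Var X\le2\sum_u\Var X_u .
\end{equation}
See~\cite{GLSS} for tail bounds of this kind.

\begin{lem}\label{lem:psi}
The function $\psi:\mathbb R\to(0,1)$ is well defined, continuous and nondecreasing, and $\psi(x+1)=f(\psi(x))$. We have $\psi(x)=2^x+O(4^x)$ as $x\to-\infty$, and $1-\psi(x)$ decays exponentially as $x\to\infty$. The function $\chi$ is continuous with period $1$.
\end{lem}
\begin{proof}
On $[0,1]$ we have $0<f'\le2$ and $0\le2y-f(y)\le\frac32y^2$. So for $a\ge x$ consecutive terms of the sequence $f^{(a)}(2^{x-a})$ differ by $O(4^x2^{-a})$. This gives locally uniform convergence, the functional equation and the behavior at $-\infty$. The behavior at $+\infty$ follows from $1-\psi(x+1)=(1-\psi(x))e^{-\psi(x)}$. Thus the series defining $\chi$ converge locally uniformly, and a shift of the index gives $\chi(x+1)=\chi(x)$.
\end{proof}

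The expectation in~\eqref{eq:parameters} is continuous in $(d,\rho)$, increasing in $d$ and decreasing in $\rho$. It equals $d$ at $\rho=1$ and is less than $1$ at $\rho=2$. So $\rho$ is well defined and continuous in $d$, and $\rho\ge1+c$. Put
\[
w(j)=\frac1{(\rho-1)j+1},\qquad g(j)=j\,w(j+1)=\frac{1-\rho\,w(j+1)}{\rho-1}.
\]
The function $g$ is increasing and at most $C$, and $\ex g(\xi)=1$.

\begin{lem}\label{lem:rho}
For $n/3\le m\le n$ we have $|\ex g(\Bin(m,p))-1|\le C(n-m+1)/n$. Moreover, $\rho=2-2/d+O(d^{-2})$ as $d\to\infty$.
\end{lem}
\begin{proof}
Since $w(j+1)=\int_0^1z^{\rho-1}z^{(\rho-1)j}\,dz$, it suffices to compare the generating functions of $\Bin(m,p)$ and $\xi$ on $[0,1]$. For $0\le x\le p$,
\[
|(1-x)^m-e^{-nx}|\le mx^2e^{-(m-1)x}+(n-m)xe^{-mx}\le C(n-m+1)/n,
\]
which proves the first claim. The equation $\ex g(\xi)=1$ reads
\[
2-\rho=\frac\rho{\rho-1}\,\ex\Big(\xi+\frac\rho{\rho-1}\Big)^{-1}.
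\]
The last expectation is $1/d+O(d^{-2})$. Hence $\rho=2-O(1/d)$, and substituting this back gives the second claim.
\end{proof}

\begin{lem}\label{lem:expansion}
As $d\to\infty$, uniformly in $y\ge0$,
\[
d\,\Phi(dy)=e^{-y}\Big(d+\frac{y^2-y}2\Big)+O(d^{-1/2}).
\]
\end{lem}
\begin{proof}
Write $\xi=d(1+\delta)$. We may restrict to $|\delta|\le1/2$, at a cost exponentially small in $d$. Then $b(\xi)^{dy}=e^{-y\zeta}$, where $\zeta\ge1/2$ and
\[
\zeta=d\ln(1+1/\xi)=1-\delta+\delta^2-\frac1{2d}+O\big(|\delta|^3+|\delta|/d+d^{-2}\big).
\]
Up to errors $O(d^{-3/2})$, the expectations of $\zeta-1$, $(\zeta-1)^2$ and $|\zeta-1|^3$ are $1/(2d)$, $1/d$ and $0$. The first three derivatives of $\zeta\mapsto e^{-y\zeta}$ are bounded on $[1/2,\infty)$, uniformly in $y$. Taylor's formula at $\zeta=1$ completes the proof.
\end{proof}

Below the connectivity threshold we need to know that $\Phi$ varies slowly. We shall often use the standard facts that $dq<1$, that $q\ge e^{-d}$, and that $q\sim e^{-d}$ as $d\to\infty$.

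\begin{lem}\label{lem:slow}
Suppose that $\ln n-d\to\infty$ and $nqd\,\Phi(r)=\Theta(1)$. Define $\lambda$ by $\Phi(r)=e^{-\lambda r}$. Then
\[
n\Phi(r)=\Omega(1),\qquad 1\ll\lambda r=O(\ln n),\qquad \lambda=O(\ln^{-3/4}n),\qquad \ln n\ll r=O(\ln^2n).
\]
Furthermore,
\begin{equation}\label{eq:jensen}
\Phi(r-x)\le\Phi(r)\,e^{\lambda\min(x,r)}\qquad\text{for all }x\ge0,
\end{equation}
and $\Phi(r+x)\sim\Phi(r)$ whenever $|x|=O(\sqrt{\ln n})$.
\end{lem}
\begin{proof}
Let $\ell=\lambda r=\ln(nqd)+O(1)$. The first two claims follow from $dq<1$ and $nq\to\infty$. For $j>0$ we have $\Phi(r)\ge\prob(\xi\ge j)e^{-r/j}$.

If $d\ge\frac12\ln n$, take $j=d/2$. This gives $\ell\le1+2r/d$, so $\lambda=O(1/\ln n)$ and $r=\ell/\lambda\gg\ln n$. If $d<\frac12\ln n$, then $\ell\ge\frac13\ln n$, and we take $j=\lceil\ln^{3/4}n\rceil$. Now $\prob(\xi\ge j)\ge e^{-1}/j!=e^{-o(\ell)}$, so $\lambda\le(1+o(1))/j$ and again $r\gg\ln n$. The upper bound on $r$ follows from $c/n\le\Phi(r)\le b(\Delta)^r+n^{-13}$.

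By Jensen's inequality, $\Phi(z)\le e^{-\lambda z}$ for $0\le z\le r$ and $\Phi(z)\ge e^{-\lambda z}$ for $z\ge r$. As $\Phi$ is nonincreasing, the remaining claims follow.
\end{proof}

\section{Properties of $G_{n,p}$}\label{sec:Gnp}

We shall have to delete vertices. For this reason, in this section and in Sections~\ref{sec:growth} and~\ref{sec:dense}, the graph $G$ is allowed to be $G_{n-O(1),p}$. The quantities $d,\rho,\sigma,\mu,\Phi$ and all normalizations by $n$ keep their meaning. We write $D_u$ for the degree of $u$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$.

The following facts are classical~\cite{Bo,JLR}. W.h.p.\ $\sum_uD_u\le2nd$, the largest component has $(1-q+o(1))n$ vertices, and all others have $O(\ln n)$ vertices. If $ne^{-d}\to\infty$, there are w.h.p.\ $(1+o(1))ne^{-d}$ isolated vertices. If $d\ge\ln n-O(1)$, then $G$ is connected with probability $\exp(-ne^{-d})+o(1)$, and only $O_\prob(1)$ vertices lie outside the largest component.

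Call a degree $j$, or a vertex of that degree, \emph{typical} if $|j-d|\le d^{2/3}$.

\begin{lem}\label{lem:graph}
\begin{enumerate}
\item[(a)] If $d\to\infty$, then w.h.p.\ $\sum_u|D_u-d|=o(nd)$, and $e(A,A^c)=p|A||A^c|+o(nd)$ uniformly over all vertex sets $A$.
\item[(b)] Let $d\ge\frac12\ln n$ and $1\le r\le\ln^2n$. With probability $1-n^{-\omega(1)}$ the following holds. At most $n/d^2$ vertices are atypical, none is atypical if $d>n^{1/10}$, and
\[
p\sum_u\big(1-b(D_u)^r\big)=d(1-\Phi(r))+o(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first claim follows from $\ex|D_u-d|=O(\sqrt d)$ and Markov's inequality. By the Chernoff bound, $e(A,A^c)$ deviates from its mean by $nd^{3/4}$ with probability at most $2e^{-n\sqrt d/4}$. There are at most $2^n$ sets $A$.

(b) Each of $D_u$ and $\xi$ is atypical with probability at most $2\exp(-cd^{1/3})$. If $d>n^{1/10}$, a union bound shows that all vertices are typical. Since $d(1-b(j)^r)=r+o(1)$ uniformly for typical $j$, both sides of the displayed equation are then $r+o(1)$. If $d\le n^{1/10}$, apply~\eqref{eq:read2} with $x=n^{2/3}$ to the number of atypical vertices and to the displayed sum. The mean of the latter is as claimed, because $D_u$ and $\xi$ are at total variation distance $O(p)$, and $dp\to0$.
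\end{proof}

Let $\tau_u\in\{0,1,\dots,\infty\}$ be the stage in which $u$ is informed. Let $\I_s$ and $\U_s$ be the sets of informed and uninformed vertices after stage $s$, and let $I_s$ and $U_s$ be their sizes. For $u\in\I_s$, let $J_u=J_u(s)$ be the number of its neighbors in $\U_s$, and put $D_u^\circ=D_u-J_u$. The $\sigma$-field $\F_s$ records the calls of the first $s$ stages and the graph induced on $\I_s$. The $\sigma$-field $\G_s$ records in addition the degrees of the vertices in $\I_s$.

\begin{lem}\label{lem:exposure}
\begin{enumerate}
\item[(a)] Given $\G_s$, the neighborhoods in $\U_s$ of the vertices $u\in\I_s$ are independent uniform $J_u$-subsets of $\U_s$. The graph on $\U_s$ is independent of them and is distributed as $G_{U_s,p}$.
\item[(b)] Given $\F_s$, if $I_s\ge2$ and $p<1$, the variables $J_u$ are independent, and $\prob(J_u=j\mid\F_s)$ is proportional to
\[
\binom{U_s}j\Big(\frac p{1-p}\Big)^j\Big(\frac{D^\circ_u}{D^\circ_u+j}\Big)^{s-\tau_u}.
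\]
\end{enumerate}
\end{lem}
\begin{proof}
If vertex $1$ is isolated, (a) is clear. Otherwise, all calls of the first $s$ stages use edges inside $\I_s$. Given the graph, this sequence of calls has probability $\prod_{u\in\I_s}(D_u^\circ+J_u)^{-(s-\tau_u)}$. So the conditional law of the edges that meet $\U_s$ is their original product law, reweighted by this product. Both claims follow.
\end{proof}

Next, let $S$ be a fixed set of $k$ vertices with $1\notin S$, and let $G'=G-S$. Primed quantities will refer to $G'$ and to a run of the protocol on $G'$. Define
\[
Y(s)=\frac1n\sum_u\Big(1-b(D_u)^{(s-\tau_u)_+}\Big),
\]
where $x_+=\max(x,0)$. The next lemma holds for any number of vertices.

\begin{lem}\label{lem:deletion}
The runs on $G$ and $G'$ can be coupled as follows. The pair consisting of $G'$ and its run is independent of the edges that meet $S$. Given this pair and these edges, there are independent variables $W_u\in\{1,2,\dots,\infty\}$, $u\notin S$, with
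\[
\prob(W_u>x)=(D_u'/D_u)^x\qquad(\text{where }0/0=1),
\]
such that $S$ receives its first call in stage $\min_u(\tau'_u+W_u)$. Before that stage the two runs coincide. In particular, $S\subseteq\U_s$ implies $Y'(s)\ge Y(s)$.
\end{lem}
\begin{proof}
Give each non-isolated vertex $u$ an infinite sequence of independent uniform neighbors, the $i$th of which is called in stage $\tau_u+i$. Deleting the entries in $S$ leaves such a sequence for $G'$, or the empty sequence if $D_u'=0$. It is independent of the position $W_u$ of the first deleted entry. By induction on the stages, the two runs agree until a deleted entry is used. The last claim holds because $D_u'\le D_u$.
\end{proof}

Averaging over the edges that meet $S$, we obtain
\begin{equation}\label{eq:product}
\prob\big(S\subseteq\U_s\mid G'\text{ and its run}\big)=\prod_{u\notin S}\big(1-\alpha_{u,k}\big),\qquad
\alpha_{u,k}=1-\ex_J\Big(\frac{D'_u}{D'_u+J}\Big)^{(s-\tau'_u)_+},
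\end{equation}
where $J\sim\Bin(k,p)$. Let $\alpha_u=1-b(D_u')^{(s-\tau'_u)_+}$, so that $\sum_u\alpha_u=nY'(s)$. For $J\ge1$ we have $b(D)^J\le D/(D+J)\le b(D)$, and therefore
\begin{equation}\label{eq:alpha}
\big(1-(1-p)^k\big)\alpha_u\le\alpha_{u,k}\le kp\,\alpha_u .
\end{equation}

\begin{lem}\label{lem:fewleft}
Let $s=s(n)$ and $y=y(n)\in[0,1]$ be deterministic. Then $\ex[U_s;Y(s)\ge y]\le ne^{-dy}$. If $d\le\ln n$ and $ne^{-dy}\to\infty$, then for every fixed $\eta>0$,
\[
\prob\big(Y(s)\ge y,\ U_s>(1+\eta)ne^{-dy}\big)\to0 .
\]
\end{lem}
\begin{proof}
Write $(x)_k$ for the falling factorial. By Lemma~\ref{lem:deletion}, \eqref{eq:product} and~\eqref{eq:alpha},
\[
\ex[(U_s)_k;Y(s)\ge y]\le n^k\exp\big(-(1-(1-p)^k)ny\big).
\]
The case $k=1$ is the first claim. If $d\le\ln n$ and $k$ is fixed, the right-hand side is $(1+o(1))(ne^{-dy})^k$. By Markov's inequality the probability in question is at most $(1+\eta)^{-k}+o(1)$, and $k$ is arbitrary.
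\end{proof}

To apply this lemma we need lower bounds on $Y$. Suppose that $\sum_uD_u\le2nd$ and $I_s\ge\gamma n$, and let $0<\eta<\gamma$. At most $\eta n$ vertices have degree above $2d/\eta$. Hence, for all $K\ge0$,
\begin{equation}\label{eq:Ylower}
Y(s+K)\ge(\gamma-\eta)\big(1-b(2d/\eta)^K\big).
\end{equation}
In particular, $Y(s+K)\ge c_\gamma\min(1,K/d)$ for some $c_\gamma>0$ that depends only on $\gamma$.

\section{Broadcasting on Random Graphs}\label{sec:broadcast}

It suffices to prove Theorem~\ref{thm:main} for an arbitrary sequence $t=t(n)$, and we may pass to subsequences. So we assume that $d$ tends to a limit $d_0\in(1,\infty]$, and that either $d\ge\ln n-O(1)$ or $\ln n-d\to\infty$.

\subsection{Informing most of the vertices}\label{sec:growth}
Define
\[
M_s=\sum_{u\in\I_s}J_u\,w(D_u),\qquad R_s=\sum_{u\in\I_s}\frac{J_u}{D_u},\qquad L_s=I_s+\frac{e(\I_s,\U_s)}d,
\]
where an isolated vertex contributes $0$ to $R_s$. Note that $(\rho-1)M_s\le R_s\le\rho M_s$ and $R_s\le I_s\le L_s$.

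\begin{lem}\label{lem:drift}
For $0\le s\le\sigma$ we have $\ex L_s\le C\rho^s$ and
\[
\ex\big[\,|M_{s+1}-\rho M_s|\;\big|\;\G_s\big]\le C\big(\sqrt{L_s}+L_s^2/n\big).
\]
\end{lem}
\begin{proof}
Condition on $\G_s$. Let $B$ be the set of vertices that call into $\U_s$ in stage $s+1$, and let $N$ be the set of their targets. By Lemma~\ref{lem:exposure}(a), each $u\in\I_s$ belongs to $B$ independently with probability $J_u/D_u$, and the targets are independent and uniform in $\U_s$. For $v\in N$ let $J_v^+$ be the number of its neighbors in $\U_{s+1}$. Given the calls, these are independent $\Bin(U_{s+1},p)$ variables, independent of the graph on $\I_{s+1}$. Call an edge between $\I_s$ and $N$ \emph{idle} if it is not used in stage $s+1$. Then
\begin{equation}\label{eq:step}
M_{s+1}=\Big[M_s+\sum_{u\in B}\big(1-w(D_u)\big)\Big]+\sum_{v\in N}\big(g(J_v^+)-1\big)-(|B|-|N|)-E_1-E_2,
\end{equation}
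where $E_1$ is the sum of $w(D_u)$ over the idle edges $uv$ with $u\in\I_s$, and
\[
E_2=\sum_{v\in N}J_v^+\big(w(J_v^++1)-w(D_v)\big).
\]
Since $1-w(j)=(\rho-1)j\,w(j)$, the term in square brackets has mean exactly $\rho M_s$. Its variance is at most $R_s$.

The last three terms in~\eqref{eq:step} are nonpositive, and $\ex g(J_v^+)\le\ex g(\Bin(n,p))\le1+C/n$. Hence $\ex M_{s+1}\le\rho(1+C/n)\ex M_s$. As $M_0\le C$, we get $\ex M_s\le C\rho^s$. Also $\ex L_0\le2$ and $\ex L_{s+1}-\ex L_s\le2\ex|N|\le2\rho\,\ex M_s$. This proves the first claim.

For the second claim we may assume that $I_s\le n/4$, since $M_s,M_{s+1}\le Cn$. Then $U_{s+1}\ge n/3$ and $|N|\le I_s$. By Lemma~\ref{lem:rho}, given the calls, the sum over $N$ in~\eqref{eq:step} has mean $O(I_s^2/n)$ and variance $O(I_s)$. Counting pairs of equal targets gives $\ex(|B|-|N|)\le CI_s^2/n$.

Given the calls, each unused edge from $\I_s$ to $\U_s$ ends in $N$ with probability at most $|N|/(U_s-1)\le CI_s/n$. So $\ex E_1\le CM_sI_s/n\le CI_s^2/n$, and the expected number of idle edges is at most $CdL_s^2/n$.

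Finally, let $X_v=D_v-J_v^+-1\ge0$. The sum $\sum_{v\in N}X_v$ equals $|B|-|N|$, plus the number of idle edges, plus twice the number of edges inside $N$. So its mean is at most $CdL_s^2/n$. The contribution of $v$ to $E_2$ is at most $CX_v/(J_v^++1)$. Given the calls, $X_v$ and $J_v^+$ are independent, and $\ex(J_v^++1)^{-1}\le C/d$. Thus $\ex E_2\le CL_s^2/n$, and the lemma follows.
\end{proof}

Put $\bar M_s=\rho^{-s}M_s$. By Lemma~\ref{lem:drift}, Jensen's inequality and $\min(1,x)\le\sqrt x$,
\[
\ex\min(1,|\bar M_{s+1}-\bar M_s|)\le C\rho^{-s}\,\ex\sqrt{L_s}+C\rho^{-s/2}n^{-1/2}\,\ex L_s\le C\rho^{-s/2}+C\rho^{(s-\sigma)/2}.
\]
Summing over the stages, we obtain for fixed integers $K,a\ge0$ that
\begin{equation}\label{eq:cauchy}
\ex\min\big(1,|\bar M_{\lfloor\sigma\rfloor-a}-\bar M_K|\big)\le C\rho^{-K/2}+C\rho^{-a/2}.
\end{equation}

\begin{lem}\label{lem:bulk}
\begin{enumerate}
\item[(a)] If $d\to\infty$ and $s=\sigma+O(1)$, then $I_s/n-\psi(s-\sigma)\to0$ in probability.
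\item[(b)] If $d_0<\infty$ and $s-\sigma\to\infty$, then conditionally on $\C$, w.h.p.\ $I_s=(1-q+o(1))n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Write $x_s=I_s/n$. Since $|J_u/D_u-J_u/d|\le|D_u-d|/d$ and $\rho\to2$, Lemma~\ref{lem:graph}(a) shows that w.h.p., for all $s$,
\begin{equation}\label{eq:RM}
R_s/n=x_s(1-x_s)+o(1),\qquad M_s/n=x_s(1-x_s)+o(1).
\end{equation}
Given $\G_s$, the mean of $U_{s+1}$ is $U_s\prod_{u\in\I_s}\big(1-J_u/(D_uU_s)\big)$. Its variance is $O(n)$, as each of the independent calls changes it by at most one. Together with~\eqref{eq:RM} this shows that for each given $s$,
\begin{equation}\label{eq:recursion}
x_{s+1}-f(x_s)\to0\quad\text{in probability}.
\end{equation}
(If $U_s=o(n)$ this is trivial.)

Fix $K$. By Lemma~\ref{lem:exposure}(a), w.h.p.\ the vertices informed in the first $K$ stages have degree at least $d/2$, and every call in these stages informs a different new vertex. So $\bar M_K\to1$ in probability.

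Now fix a small $\eta>0$, and let $s_0=\lfloor\sigma\rfloor-a$ with $a$ large and fixed. By~\eqref{eq:cauchy} and $\ex x_{s_0}\le C\rho^{-a}$, with probability at least $1-\eta$ both $|\bar M_{s_0}-1|$ and $x_{s_0}$ are at most $\eta/4$. Then~\eqref{eq:RM} gives $|2^{\sigma-s_0}x_{s_0}-1|\le\eta$. By Lemma~\ref{lem:psi}, this implies
\[
\psi(s_0-\sigma-3\eta)\le x_{s_0}\le\psi(s_0-\sigma+3\eta).
\]
Since $f$ is increasing and continuous, \eqref{eq:recursion} carries these inequalities through any bounded number of stages, with an error $o(1)$. Let $\eta\to0$.

(b) Run the protocol from the root of a Galton--Watson tree with Poisson$(d_0)$ offspring, and use the parameters $\rho,q$ that belong to $d_0$. On the tree the last three terms in~\eqref{eq:step} vanish, and $\ex g(J_v^+)=1$. So $\bar M_s$ is a martingale whose increments have second moments $O(\rho^{-s})$. It converges in $L^2$ to a limit $\bar M_\infty$ with positive mean. The same holds if the root is given one extra neighbor, which receives calls but plays no other role. Denote the limit in that case by $\bar M^+_\infty$, and let $z=\prob(\bar M^+_\infty=0)<1$.

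Each child of the root is eventually informed, and then starts an independent copy of the second process. So either limit can vanish only if the limits of all these copies vanish. This gives $z\le e^{-d_0(1-z)}$, whence $z\le q$. It then gives $\prob(\bar M_\infty=0)\le e^{-d_0(1-z)}\le q$.

Fix $\eta>0$ and choose $\delta>0$ with $\prob(\bar M_\infty>3\delta)>1-q-\eta$. For fixed $K$, the ball of radius $K+1$ around vertex $1$ converges in law to the corresponding ball in the tree. So if $K$ is large, $\prob(\bar M_K>2\delta)>1-q-2\eta$ holds in $G$. By~\eqref{eq:cauchy}, we can fix $K$ and $a$ such that, with probability at least $1-q-3\eta$,
\[
I_{\lfloor\sigma\rfloor-a}\ge(\rho-1)M_{\lfloor\sigma\rfloor-a}\ge\gamma n
\]
for a constant $\gamma>0$. This event w.h.p.\ implies $\C$, and $\prob(\C)\to1-q$.

By~\eqref{eq:Ylower} and Lemma~\ref{lem:fewleft}, a bounded number of stages w.h.p.\ turns an informed fraction of at least $\gamma$ into one of at least $1-e^{-d_0\gamma}-\eta'$, for any prescribed $\eta'>0$. The iterates of $\gamma\mapsto1-e^{-d_0\gamma}$ converge to $1-q$. So after boundedly many further stages at least $(1-q-\eta)n$ vertices are informed. As $\eta$ is arbitrary, this is the lower bound. The upper bound is the size of the giant component.
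\end{proof}

\subsection{The last stages at and above the connectivity threshold}\label{sec:dense}
In this subsection $d\ge\ln n-O(1)$. We first strengthen Lemma~\ref{lem:bulk}(a).

\begin{lem}\label{lem:profile}
If $t=O(\ln^2n)$, then $\sum_{s=0}^{t-1}|I_s/n-\psi(s-\sigma)|\to0$ in probability.
\end{lem}
\begin{proof}
Fix $K$. The terms with $|s-\sigma|\le K$ tend to $0$ by Lemma~\ref{lem:bulk}(a). By Lemmas~\ref{lem:psi} and~\ref{lem:drift}, the terms with $s<\sigma-K$ have total expectation $O(\rho^{-K})$.

By Lemma~\ref{lem:bulk}(a) and~\eqref{eq:Ylower}, w.h.p.\ $Y(\lceil\sigma\rceil+i)\ge c\min(1,i/d)$ for all $i\ge0$. By Lemma~\ref{lem:fewleft}, the expectation of $U_{\lceil\sigma\rceil+i}/n$ restricted to this event is at most $e^{-c\min(i,d)}$. So on this event the terms with $s>\sigma+K$ have total expectation $O(e^{-cK}+te^{-cd})+o(1)=O(e^{-cK})+o(1)$. Let $K\to\infty$.
\end{proof}

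\begin{lem}\label{lem:poisson}
Let $\Lambda(t)=ne^{-d(1-\Phi(t-\mu))}$. Then $\prob(U_t=0)=e^{-\Lambda(t)}+o(1)$, uniformly in $t$.
\end{lem}
\begin{proof}
Put $r=t-\mu$, and suppose first that $\Lambda(t)=O(1)$ and $r\le\ln^2n$. Since $d(1-\Phi(r))\le\max(r,1)$, we have $r\to\infty$. Let $\A$ be the event that the sum in Lemma~\ref{lem:profile} is at most $\eta_n$. We let $\eta_n\to0$ so slowly that $\A$ holds w.h.p.\ in $G_{n-k,p}$ for every fixed $k$. We shall show for each fixed $k\ge1$ that
\begin{equation}\label{eq:moments}
\ex[(U_t)_k;\A]=\Lambda(t)^k+o(1).
\end{equation}
By the method of moments, this implies $\prob(U_t=0)=e^{-\Lambda(t)}+o(1)$.

Delete a set $S$ of $k$ vertices as in Lemma~\ref{lem:deletion}. If $S\subseteq\U_t$, then $\A$ holds for $G$ exactly when it holds for $G'$. The graph $G'$ violates the conclusion of Lemma~\ref{lem:graph}(b) with probability $o(n^{-k})$. So it suffices to show that the product in~\eqref{eq:product}, with $s=t$, equals $(1+o(1))e^{-kd(1-\Phi(r))}$ whenever $G'$ satisfies this conclusion and its run satisfies $\A$. Assume both, and drop the primes.

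Let $\delta_u=\mu-\min(\tau_u,t)$, so that $\alpha_u=1-b(D_u)^{r+\delta_u}$. For integers $0\le s_0\le t$,
\[
\sum_u(\min(\tau_u,t)-s_0)_+=\sum_{s=s_0}^{t-1}U_s,\qquad \sum_u(s_0-\tau_u)_+=\sum_{s=0}^{s_0-1}I_s .
\]
Take $s_0=0$ in the first identity, and then $s_0=\lfloor\mu\rfloor\pm K$ in the first and the second, respectively. By $\A$, Lemma~\ref{lem:psi} and the definition of $\mu$, we obtain for fixed $K$ that
\begin{equation}\label{eq:ui}
\frac1n\sum_u\delta_u=o(1),\qquad \frac1n\sum_u(|\delta_u|-K)_+\le Ce^{-cK}+o(1).
\end{equation}

If $u$ is typical, then $\theta=-\ln b(D_u)=(1+O(d^{-1/3}))/d$. Thus $d\theta e^{-\theta z}=e^{-z/d}+O(d^{-1/3})$ uniformly in $z\ge0$. Integrating from $r$ to $r+\delta_u$ gives
\[
\Big|d\big(b(D_u)^r-b(D_u)^{r+\delta_u}\big)-e^{-r/d}\delta_u\Big|\le|\delta_u|\Big(Cd^{-1/3}+\min(1,|\delta_u|/d)\Big).
\]
For the at most $n/d^2$ atypical vertices, the left-hand side is at most $d+|\delta_u|$. By the second part of~\eqref{eq:ui}, the average of the left-hand side over all $u$ is therefore $o(1)$. The first part of~\eqref{eq:ui} and Lemma~\ref{lem:graph}(b) now yield
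\begin{equation}\label{eq:sumalpha}
p\sum_u\alpha_u=p\sum_u\big(1-b(D_u)^r\big)+o(1)=d(1-\Phi(r))+o(1)=O(\ln^2n).
\end{equation}

If $d\le n^{1/10}$, then~\eqref{eq:alpha} gives $\alpha_{u,k}=kp\alpha_u(1+O(p))=O(p)$. If $d>n^{1/10}$, all vertices are typical, and
\[
1-\Big(\frac{D_u}{D_u+J}\Big)^x=\big(1+O(d^{-1/3})\big)\frac{Jx}d\qquad\text{for }0\le x\le t,\ 0\le J\le k.
\]
So in this case $\alpha_{u,k}=kp\alpha_u(1+O(d^{-1/3}))=O(t/n)$. In both cases $\ln(1-\alpha_{u,k})=-kp\alpha_u(1+O(n^{-1/30}))$. With~\eqref{eq:sumalpha}, this proves~\eqref{eq:moments}.

The other values of $t$ are handled by monotonicity. Let $t^+=\lfloor\mu+\ln^2n\rfloor$. Lemma~\ref{lem:expansion} gives $\Lambda(t^+)=ne^{-d}+o(1)$. Indeed, $d\Phi(t^+-\mu)\to0$ if $d\le3\ln n$, and $\Lambda(t^+)\to0$ otherwise. For $t\ge t^+$, the probability $\prob(U_t=0)$ lies between $\prob(U_{t^+}=0)$ and the probability that $G$ is connected. Both are $\exp(-ne^{-d})+o(1)$, as required.

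Finally, suppose that $\Lambda(t)\to\infty$. We have $\Lambda(s)\le e\Lambda(s+1)$ for all $s$, because $d\,\ex(\xi+1)^{-1}\le1$. So for each large fixed $K$ there is $t'\in[t,t^+]$ with $K\le\Lambda(t')\le eK$. Hence $\prob(U_t=0)\le e^{-K}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge\ln n-O(1)$]
The event $\C$ holds w.h.p., and the component of vertex $1$ misses $O_\prob(1)$ vertices. Condition on its vertex set, of size $n-k$ with $k$ fixed. The component is then distributed as $G_{n-k,p}$ conditioned on being connected. By Lemma~\ref{lem:poisson}, applied to $G_{n-k,p}$, the conditional probability that $T\le t$ is
\[
\frac{e^{-\Lambda(t)}+o(1)}{\exp(-ne^{-d})+o(1)}=\exp\Big(-ne^{-d}\big(e^{d\Phi(t-\mu)}-1\big)\Big)+o(1).
\]
It remains to recall that $q\sim e^{-d}$.
\end{proof}

\subsection{The last stages below the connectivity threshold}\label{sec:sparse}
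Now let $\ln n-d\to\infty$. Until the end of Lemma~\ref{lem:finish} we assume that $t$ is an integer with
\[
\Lambda:=nqd\,\Phi(r)=\Theta(1),\qquad\text{where }r=t-\mu .
\]
Set
\[
h=\lceil\sqrt{\ln n}\,\rceil,\quad t_0=\lceil\sigma\rceil-h,\quad t_1=\lceil\sigma\rceil+h,\quad r_i=t-t_i,\quad j_0=\ln^{2/3}n .
\]
By Lemma~\ref{lem:slow}, $\Phi(r_0)\sim\Phi(r_1)\sim\Phi(r)$, and so that lemma applies to $r_0$ and $r_1$ too. In particular, $t=O(\ln^2n)$ and $b(\Delta+1)^{r_1}\to0$. Uniformly in $k\le t+2$ and $j\le\Delta$,
\begin{equation}\label{eq:binpoi}
(1-p)^{n-k-j}\sim e^{-d},\qquad\prob(\Bin(n-k,p)=j)\sim\prob(\xi=j).
\end{equation}

There is a deterministic $y=y(n)\in(0,1)$ such that
\begin{equation}\label{eq:y}
\prob(Y(t_1)\ge y\mid\C)\to1,\qquad \limsup_{n\to\infty}de^{-dy}<1,\qquad (1-y)^{j_0-1}\le\exp(-c\ln^{1/6}n).
\end{equation}
Indeed, if $d\to\infty$, then by Lemma~\ref{lem:bulk}(a) and~\eqref{eq:Ylower} we may take $y=c\min(1,h/d)$, which is at least $c/h$. If $d_0<\infty$, then by Lemma~\ref{lem:bulk}(b) and~\eqref{eq:Ylower} we may take a constant slightly below $1-\lim q$, since $de^{-d(1-q)}=dq$ tends to a limit less than $1$.

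Let $\E$ be the event that $Y(t_1)\ge y$ and all degrees are at most $\Delta$. Then $\prob(\E\mid\C)\to1$. Our aim is to estimate $\sum_{u\in\I_t}b(D_u)^{t-\tau_u}$. Call $u\in\I_t$ \emph{early} if $\tau_u\le t_1$, and \emph{late} otherwise.

We use Lemma~\ref{lem:deletion} with $S=\{v\}$, in a graph $G_{n-k,p}$ with $k\le t$. For a neighbor $u$ of $v$, the variable $W_u$ has law $\pi_{D'_u}$, where
\[
\pi_j(x)=\frac{b(j)^{x-1}}{j+1}\quad\text{for }x\ge1,\qquad \pi_j(x)=0\quad\text{for }x\le0 .
\]
Its probability of not calling $v$ by stage $t_1$, that is, of $\tau_u'+W_u>t_1$, is $a'_u=b(D_u')^{(t_1-\tau'_u)_+}$. The event $\E\cap\{\tau_v>t_1\}$ implies the corresponding event $\E'$ for $G'$. On $\E'$ we have $p\sum_ua'_u\le d(1-y)$, and so
\begin{equation}\label{eq:silent}
\sum_{|A|=i}\ \prod_{u\in A}pa'_u\le\frac{(d(1-y))^i}{i!}\qquad\text{for all }i\ge0,
\end{equation}
where $A$ runs over sets of vertices of $G'$.

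\begin{lem}\label{lem:early}
Conditionally on $\C$, w.h.p.\ $\sum_{u\text{ early}}b(D_u)^{t-\tau_u}=(1+o(1))n\Phi(r)$.
\end{lem}
\begin{proof}
For $i\in\{0,1\}$ let $X_i=\sum_ub(D_u)^{r_i}\mathbf 1\{D_u\le\Delta\}$. By~\eqref{eq:binpoi}, $\ex X_i\sim n\Phi(r)=\Omega(1)$. By~\eqref{eq:read2}, $\Var X_i\le2b(\Delta)^{r_i}\ex X_i=o((\ex X_i)^2)$. So w.h.p.\ $X_i\sim n\Phi(r)$.

On $\E$, the sum in the lemma lies between $X_0-X^*$ and $X_1$, where $X^*$ is the part of $X_0$ that comes from vertices $v$ with $\tau_v\notin(t_0,t_1]$. It remains to show that $\ex[X^*;\E]=o(n\Phi(r))$.

Vertex $1$ contributes $O(\Phi(r))$ to this expectation. The vertices of degree at most $j_0$ contribute at most $ne^{-r_0/(j_0+1)}$. This is $o(n\Phi(r))$, because in Lemma~\ref{lem:slow} we have $\lambda j_0\to0$ and $\lambda r\to\infty$.

Let $v\ne1$ and $j_0<j\le\Delta$. Summing over the possible neighborhoods of $v$ and using~\eqref{eq:binpoi} and~\eqref{eq:silent}, we get
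\[
\prob(\E,\ D_v=j,\ \tau_v>t_1)\le2\,\prob(\xi=j)(1-y)^j .
\]
If $\tau_v\le t_0$, then $v$ has a neighbor in $\I'_{t_0}$. So Lemma~\ref{lem:drift} gives
\[
\prob(D_v=j,\ \tau_v\le t_0)\le\prob(D_v=j)\,\frac{j\,\ex I'_{t_0}}{n-1}\le C\,\prob(\xi=j)\,\Delta\rho^{-h}.
\]
Both bounds are $o(\prob(\xi=j))$, uniformly in $j$. Multiply by $b(j)^{r_0}$ and sum over $j$ and $v$.
\end{proof}

The next lemma rules out chains of delays.

\begin{lem}\label{lem:late}
$\ex\big[\sum_{v\text{ late}}b(D_v)^{t-\tau_v};\E\big]=o(n\Phi(r))$.
\end{lem}
\begin{proof}
For integers $x\ge1$ let $\varphi(x)=\ex\,\pi_\xi(x)=\Phi(x-1)-\Phi(x)$, and let
\[
\phi_k(x)=\frac1n\,\ex\Big[\sum_u\pi_{D_u}(t_1+x-\tau_u);\ \E\Big],\qquad\text{computed in }G_{n-k,p}.
\]
Let $k\le t$, $v\ne1$ and $1\le j\le\Delta$. Suppose that $D_v=j$ and $\tau_v=t_1+x$ in $G_{n-k,p}$. Then some neighbor $u$ has $\tau'_u+W_u=t_1+x$, and each of the other $j-1$ neighbors $u'$ has $\tau'_{u'}+W_{u'}>t_1$. Sum over $u$ and over the set of the other neighbors. By~\eqref{eq:binpoi} and~\eqref{eq:silent},
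\begin{equation}\label{eq:onevertex}
\prob(\E,\ D_v=j,\ \tau_v=t_1+x)\le\phi_{k+1}(x)\,\omega_j,\qquad
\omega_j:=(1+\eps_n)\,d\,\prob(\xi=j-1)(1-y)^{j-1},
\end{equation}
where $\eps_n\to0$ does not depend on $k,j,x$. Put $\nu(x)=\sum_{1\le j\le\Delta}\omega_j\pi_j(x)$.

Since $\pi_j$ is nonincreasing on the positive integers, the vertices with $\tau_u\le t_1$ contribute at most $2\varphi(x)$ to $\phi_k(x)$. Applying~\eqref{eq:onevertex} to the others, we obtain the renewal inequality
\[
\phi_k(x)\le2\varphi(x)+\sum_{x'=1}^{x-1}\phi_{k+1}(x')\,\nu(x-x').
\]
Induction on $x$ gives $\phi_k(x)\le2\sum_{i\ge0}(\varphi*\nu^{*i})(x)$ whenever $k+x\le t+1$, where $*$ denotes convolution.

Now apply~\eqref{eq:onevertex} with $k=0$, and use $b(j)^z=\sum_{x'>z}\pi_j(x')$. The expectation in the lemma, divided by $n$, is at most
\begin{align*}
\sum_{x=1}^{r_1}\phi_1(x)\sum_{x'>r_1-x}\nu(x')
&\le2\sum_{i\ge1}\ \sum_{\substack{x_0+\dots+x_{i-1}\le r_1\\ x_0+\dots+x_i>r_1}}\varphi(x_0)\nu(x_1)\cdots\nu(x_i)\\
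&\le2\sum_{i\ge1}\ \sum_{x_1,\dots,x_i}\nu(x_1)\cdots\nu(x_i)\big(\Phi(r_1-x_1-\dots-x_i)-\Phi(r_1)\big).
\end{align*}
In the last step we kept only the constraint $r_1-x_1-\dots-x_i<x_0\le r_1$. Define $\lambda$ by $\Phi(r_1)=e^{-\lambda r_1}$. By~\eqref{eq:jensen}, the last expression is at most
\[
2\Phi(r_1)\sum_{i\ge1}(\kappa_1^i-\kappa_0^i),\qquad\text{where}\quad
\kappa_0=\sum_x\nu(x),\quad\kappa_1=\sum_x\nu(x)e^{\lambda\min(x,r_1)}.
\]
We have $\kappa_0=\sum_j\omega_j\le(1+\eps_n)de^{-dy}$, which is bounded away from $1$ by~\eqref{eq:y}. So it suffices to prove that $\kappa_1-\kappa_0\to0$.

For $j\le j_0$ we have $\lambda(j+1)\to0$, and thus uniformly in such $j$,
\[
\sum_x\pi_j(x)e^{\lambda x}=\frac1{1-(j+1)(1-e^{-\lambda})}\to1 .
\]
So these degrees contribute $o(1)$ to $\kappa_1-\kappa_0$. For $j>j_0$ we use $d\,\prob(\xi=j-1)=j\,\prob(\xi=j)$. These degrees contribute to $\kappa_1$ at most
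\[
2\Delta(1-y)^{j_0-1}\sum_x\varphi(x)e^{\lambda\min(x,r_1)}
=2\Delta(1-y)^{j_0-1}\Big(1+(e^\lambda-1)\sum_{z=0}^{r_1-1}e^{\lambda z}\Phi(z)\Big).
\]
By~\eqref{eq:jensen} each term $e^{\lambda z}\Phi(z)$ is at most $1$, so the last bracket is $O(\lambda r_1)=O(\ln n)$. By~\eqref{eq:y} the whole expression tends to $0$.
\end{proof}

\begin{lem}\label{lem:finish}
$\prob(T\le t\mid\C)=e^{-\Lambda}+o(1)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:bulk}, the event $\C$ differs from the $\F_t$-measurable event $\{I_t\ge\sqrt n\}$ by a set of probability $o(1)$. We condition on the latter, and all estimates below hold w.h.p. By Lemmas~\ref{lem:early} and~\ref{lem:late},
\begin{equation}\label{eq:earlylate}
\sum_{u\text{ early}}b(D_u)^{t-\tau_u}\sim n\Phi(r),\qquad\sum_{u\text{ late}}b(D_u)^{t-\tau_u}=o(n\Phi(r)).
\end{equation}

We first show that $U_t\sim nq$. For $d_0<\infty$ this is Lemma~\ref{lem:bulk}(b). For $d\to\infty$, the isolated vertices give the lower bound. Since $r\gg d$, Lemma~\ref{lem:bulk}(a) and~\eqref{eq:Ylower} give $Y(t)\ge c$. So $U_t\le ne^{-cd/2}$ by Lemma~\ref{lem:fewleft}. As $d\Phi(r)=\Lambda/(nq)\to0$, it follows from~\eqref{eq:earlylate} that
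\[
Y(t)=1-\frac{U_t}n-\frac1n\sum_{u\in\I_t}b(D_u)^{t-\tau_u}=1-o(1/d).
\]
A second application of Lemma~\ref{lem:fewleft} gives $U_t\le(1+o(1))ne^{-d}$, as required.

We have $T\le t$ if and only if $J_u(t)=0$ for all $u\in\I_t$. By Lemma~\ref{lem:exposure}(b),
\begin{equation}\label{eq:gibbs}
\prob(T\le t\mid\F_t)=\prod_{u\in\I_t}\frac1{1+z_u},\qquad
z_u=\sum_{j\ge1}\binom{U_t}j\Big(\frac p{1-p}\Big)^j\Big(\frac{D^\circ_u}{D^\circ_u+j}\Big)^{t-\tau_u}.
\end{equation}
Let $\zeta=U_tp/(1-p)$. Then $\zeta\sim dq$, so $\zeta\le2$ and $\zeta n\Phi(r)\sim\Lambda$. For $j\ge2$ we have $D/(D+j)\le b(D)b(D+1)$. Hence
\[
\zeta\,b(D^\circ_u)^{t-\tau_u}\le z_u\le\zeta\,b(D_u)^{t-\tau_u}\big(1+Cb(D_u+1)^{t-\tau_u}\big).
\]
For early $u$ we have $b(D_u+1)^{t-\tau_u}\le b(\Delta+1)^{r_1}=o(1)$. Together with~\eqref{eq:earlylate}, this shows that $\max_uz_u=o(1)$ and $\sum_uz_u\le\Lambda+o(1)$.

Since $\prob(J_u\ge1\mid\F_t)\le z_u$, only $O_\prob(1)$ vertices have $D^\circ_u\ne D_u$. Each of them contributes $o(1)$ to the first sum in~\eqref{eq:earlylate}, while $n\Phi(r)=\Omega(1)$. So we also have $\sum_uz_u\ge\Lambda-o(1)$. Thus the product in~\eqref{eq:gibbs} is w.h.p.\ $e^{-\Lambda}+o(1)$, and we take expectations.
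\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\ln n-d\to\infty$]
If $\Lambda=nqd\,\Phi(t-\mu)=\Theta(1)$, then $d\Phi(t-\mu)\to0$. So $nq(e^{d\Phi(t-\mu)}-1)\sim\Lambda$, and Lemma~\ref{lem:finish} gives the claim. Next, $nqd\,\Phi(1)\to\infty$, $\Phi(r)\to0$ as $r\to\infty$, and $\Phi(r+1)\ge\Phi(r)/2$ for $r>0$. So for every fixed $K>0$, some integer $t$ has $K\le\Lambda\le2K$. Both sides in the theorem are nondecreasing in $t$. The cases $\Lambda\to0$ and $\Lambda\to\infty$ therefore follow by letting $K\to0$ and $K\to\infty$.
\end{proof}

\subsection{Evaluating the limit law}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) The formula for $\sigma$ follows from Lemma~\ref{lem:rho}. Write
\[
t-\mu=dx+\frac{x^2-x}2+e^xz=d(x+\delta).
\]
Consecutive integers $t$ give values of $z$ at distance at most $1$, so by monotonicity it suffices to treat bounded $z$. Then $\delta=O(e^x/d)$, and $e^x/d=1/(d-\ln n)\to0$. By Lemma~\ref{lem:expansion},
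\[
d\,\Phi(t-\mu)=de^{-x}\big(1-\delta+O(\delta^2)\big)+e^{-x}\,\frac{x^2-x}2+o(1)=d-\ln n-z+o(1).
\]
Since $nq\sim ne^{-d}\to0$, Theorem~\ref{thm:main} gives $\prob(T\le t)=\exp(-e^{-z})+o(1)$.

(b) Here $\mu=\log_2n+O(1)$ and $nq\to e^{-a}$. For $t=\lfloor(\ln\ln n+1/\ln2+z)\ln n\rfloor$ we have $(t-\mu)/d=\ln\ln n+z+o(1)$. So $d\Phi(t-\mu)\to e^{-z}$ by Lemma~\ref{lem:expansion}, and Theorem~\ref{thm:main} applies.

(c) Let $r\in[r^*/2,2r^*]$; by Lemma~\ref{lem:slow}, $r\gg\ln n\ge d$. Let $\prob_r$ be the law on the positive integers proportional to $\prob(\xi=j)b(j)^r$. With $\Psi=-\ln\Phi$ and $\theta=-\ln b(\xi)$, we have $\Psi'(r)=\ex_r\theta$ and $\Psi''(r)=-\Var_r\theta$. Moreover,
\[
\frac{\prob_r(\xi=j+1)}{\prob_r(\xi=j)}=\frac d{j+1}\Big(1+\frac1{j(j+2)}\Big)^r .
\]
Let $j_r$ be the least $j$ for which this ratio is at most $1$. Then $j_r\to\infty$ and $j_r=O(d+\sqrt r)=o(r)$. The ratio is at most $(j_r+1)/(j+1)$ for $j\ge j_r$, and at least $j_r/(j+1)$ for $j<j_r$. So for fixed $\eta>0$, the probability $\prob_r(|\xi-j_r|>\eta j_r)$ is exponentially small in $j_r$. As $\theta\le1$, it follows that $j_r\theta\to1$ in $L^2(\prob_r)$.

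Consequently $1/\Psi'(r)\sim j_r$ and $(1/\Psi')'(r)\to0$, uniformly in $r$. Hence $1\ll\beta\ll r^*$, and $\Psi(r^*+z\beta+O(1))=\Psi(r^*)+z+o(1)$ for every fixed $z$. Lemma~\ref{lem:finish} now gives the Gumbel limit. Since $\sigma=O(\ln n)=o(r^*)$, it also gives $T/r^*\to1$.

To estimate $r^*$, let $\ell=\ln(nqd)$ and $H(j)=j\ln(j/d)-j+d\ge0$. For $1\le j\le\Delta$ we have $\ln\prob(\xi=j)=-H(j)+O(\ln\ln n)$ and $j\le-1/\ln b(j)\le j+1$. Every term $\prob(\xi=j)b(j)^{r^*}$ is at most $e^{-\ell}$, and some term with $j\le\Delta$ is at least $e^{-\ell}/(2\Delta)$. Therefore
\[
r^*=\max_{1\le j\le\Delta}j\big(\ell-H(j)\big)+O(\ln n\ln\ln n).
\]
If $d\sim a\ln n$, then $\ell\sim(1-a)\ln n$, and the substitution $j=y\ln n$ gives the claim. If $d=o(\ln n)$, then $\ell\sim\ln n$, and we substitute $j=y\ln n/\ln(\ln n/d)$. Then $H(j)\sim y\ln n$, uniformly for $y$ in compact subsets of $(0,\infty)$. Small $y$ is irrelevant because $H\ge0$, and large $y$ is irrelevant because $H$ increases beyond $d$. The claim follows from $\max_yy(1-y)=1/4$.
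\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We use Theorem~\ref{thm:explicit}(a), which also covers $K_n$. If $d\gg\ln n$, then $x\to0$ and
\[
\mu=\log_2n+\chi(\log_2n)+o(1),\qquad dx=\ln n+(1+o(1))\frac{\ln^2n}{2d}.
\]
This proves (c) and the ``if'' part of (b). It also proves the ``if'' part of (a), since for tight sequences of integer-valued variables, uniform closeness of the distribution functions implies closeness in total variation.

If $\ln^2n/(2d)\to\kappa\in(0,\infty)$ along a subsequence, then the Gumbel variable is shifted by $\kappa$ relative to the case of $K_n$. So the two distribution functions do not merge.

If $d=o(\ln^2n)$ along a subsequence, then $dx-\ln n=d(x-1+e^{-x})\ge\ln^2n/(2d)\to\infty$. This quantity is also much larger than $e^x$: for $x\le1$ that is clear, and for $x\ge1$ it is at least $d/e$, whereas $e^x=o(d)$. Since $\mu\ge\log_2n-O(1)$, we conclude that $T-\log_2n-\ln n\to\infty$ in probability. This proves the ``only if'' parts.
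\end{proof}

\end{document}
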